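# Landau–Kolmogorov inequalities with exponent one and sharp local limit theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röllin and Ross bounded strong metrics between integer supported distributions by a fractional power of a weaker metric. We prove an inequality that contains theirs and, under a cumulant condition, has exponent one. We also develop bounds on smoothness of every order. As applications, we remove the logarithm from the known local limit bound for isolated vertices in $G(n,p)$, and we prove a local limit theorem with optimal rate for counts of a fixed connected graph. For $p$ bounded away from one, this establishes the Gilmer–Kopparty conjecture for all 2-balanced graphs, and for all connected graphs above their 2-density threshold. We show that the conjecture is false in general.

## 1. Introduction

How much accuracy must be given up when a bound in a weak probability metric is converted into a bound in a strong one? On the integers, McDonald [11] showed that such a conversion is possible for smooth distributions, and Röllin and Ross [14] made it quantitative. Write $\Delta g(k)=g(k+1)-g(k)$. For distribution functions $F$ and $G$ on $\mathbb Z$, let
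$$d_{\rm K}=\|F-G\|_\infty,\quad d_{\rm W}=\|F-G\|_1,\quad d_{\rm loc}=\|\Delta F-\Delta G\|_\infty,\quad d_{\rm TV}=\tfrac12\|\Delta F-\Delta G\|_1,$$
and measure smoothness by $D_l(F)=\|\Delta^{l+1}F\|_1$. The main result of [14], Theorem 2.2 there, consists of five inequalities, a typical one being
$$d_{\rm loc}\le C\,d_{\rm K}^{1-1/l}\bigl(D_l(F)+D_l(G)\bigr)^{1/l}.\tag{1.1}$$
The fractional exponent costs a power in the rate of convergence, as does the exponent $1-\varepsilon$ in continuous analogues such as [2]. Barbour, Röllin and Ross [4] reduced the loss to at most a logarithm in several examples, using Stein couplings.

We remove the loss by using crude information about the cumulants $\kappa_j$. Fix $\mu\in\mathbb R$ and $\sigma\ge1$. For $W\sim F$, put
$$\lambda_j(F)=\kappa_j\bigl((W-\mu)/\sigma\bigr)-\mathrm I[j=2].$$
For $\gamma\ge1$ and $0<\eta\le1$, we write $F\in\mathcal C(\gamma,\eta)$ if
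$$|\lambda_j(F)|\le(j^\gamma\eta)^j\qquad\text{for all }j\ge1.$$
This is a weak form of the Statulevičius condition [7, 17]. Theorem 2.2 below implies that, for $F,G\in\mathcal C(\gamma,\eta)$,
$$\sigma d_{\rm loc}+d_{\rm TV}\le C\,d_{\rm K}+C\eta^{(l-1)/(2\gamma+1)}\bigl(1+\sigma^lD_l(F)+\sigma^lD_l(G)\bigr).\tag{1.2}$$
If $D_l=O(\sigma^{-l})$ for every $l$, the last term can be made smaller than any power of $\eta$.

### The binomial example

Let $F$ be $\mathrm{Bi}(n,p)$ with $p$ fixed, and let $G$ be the matching translated Poisson distribution of Section 4. Then $d_{\rm K}=O(n^{-1/2})$ and $D_l=O(n^{-l/2})$, so (1.1) gives $d_{\rm loc}=O(n^{-1+1/(2l)})$. We may take $\eta\asymp n^{-1/6}$, and (1.2) gives the classical rate $O(n^{-1})$.

Section 2 contains the inequalities, and Section 3 provides tools for bounding $D_l$. Section 4 treats isolated vertices and subgraph counts in $G(n,p)$. For subgraph counts we extend and sharpen the results of Sah and Sawhney [16] and of Cohen Antonir, Hoshen and Zhukovskii [6]. Throughout, $c$ and $C$ are positive constants that may change from line to line.

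## 2. Main result

Put $z_k=(k-\mu)/\sigma$. For summable $g:\mathbb Z\to\mathbb C$, let
$$\hat g(t)=\sum_kg(k)e^{itz_k},\qquad\text{so that}\qquad g(k)=\frac1{2\pi\sigma}\int_{-\pi\sigma}^{\pi\sigma}\hat g(t)e^{-itz_k}\,dt.\tag{2.1}$$
Let $Ig(k)=\sum_{j\le k}g(j)$ and $\nabla g(k)=g(k)-g(k-1)$, and define
$$\|g\|_{\rm loc}=\sigma\|g\|_\infty,\quad\|g\|_{\rm TV}=\tfrac12\|g\|_1,\quad\|g\|_{\rm K}=\|Ig\|_\infty,\quad\|g\|_{\rm W}=\sigma^{-1}\|Ig\|_1.$$
We write $\|\cdot\|_*$ for any of these four norms. Note that
$$\|g\|_{\rm K}\le2\|g\|_{\rm TV},\qquad\text{and}\qquad\|g\|_{\rm W}\le\sum_k|z_kg(k)|\ \text{ if }\sum_kg(k)=0.\tag{2.2}$$

Let $f=\nabla(F-G)$. The quantities $\delta_*=\|f\|_*$ are the scale-free metrics $\sigma d_{\rm loc}$, $d_{\rm TV}$, $d_{\rm K}$ and $d_{\rm W}/\sigma$. Put
$$\mathcal S_l=\sigma^l\|\Delta^lf\|_1\le\sigma^l\bigl(D_l(F)+D_l(G)\bigr).$$

Fix a smooth even function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. For $1\le T\le\sigma$ and a complex polynomial $P$, split $f=e_P+r_P+u$, where for $|t|\le\pi\sigma$,
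$$\hat e_P(t)=\chi(t/T)P(t)e^{-t^2/2},\qquad\hat r_P(t)=\chi(t/T)\bigl(\hat f(t)-P(t)e^{-t^2/2}\bigr).$$
The quantity $\mathcal R_*(N,T)=\inf_{\deg P\le N}\|r_P\|_*$ measures the part of $f$, at frequencies below $T$, that no Edgeworth correction of degree $N$ accounts for.

**Theorem 2.1.** *For $l\ge1$ and $N\ge0$ there is $C=C(l,N)$ such that, for all distribution functions $F,G$ on $\mathbb Z$, all $\mu$ and all $1\le T\le\sigma$,*
$$\delta_{(1)}\le C\bigl(\delta_{(2)}+T^a\,\mathcal R_{(2)}(N,T)+T^{-b}\mathcal S_l\bigr)$$
*in each of the following cases.*

| | (1) | (2) | $a$ | $b$ |
|---|---|---|---|---|
| (i) | loc | TV | $1$ | $l-1$ |
| (ii) | loc | K | $1$ | $l-1$ |
| (iii) | loc | W | $2$ | $l-1$ |
| (iv) | TV | W | $1$ | $l$ |
| (v) | K | W | $1$ | $l$ |

Under the cumulant condition, all four metrics are equivalent up to a small remainder.

**Theorem 2.2.** *Let $l\ge1$ and $F,G\in\mathcal C(\gamma,\eta)$, and put $\delta_{\rm cum}=\max_{j\le3l}|\lambda_j(F)-\lambda_j(G)|$. If $\delta$ and $\delta'$ are any two of $\delta_{\rm loc},\delta_{\rm TV},\delta_{\rm K},\delta_{\rm W},\delta_{\rm cum}$, then*
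$$\delta\le C\delta'+C\eta^{(l-1)/(2\gamma+1)}(1+\mathcal S_l),$$
*where $C$ depends only on $l$ and $\gamma$.*

The proofs use two lemmas. Parts (a) and (b) of the first are of the classical Jackson and Bernstein type. Write $|P|$ for the largest modulus of a coefficient of $P$.

**Lemma 2.3.** *Let $\deg P\le N$. The following hold with $C=C(l,N)$.*

(a) *$\|u\|_{\rm loc}\le CT^{1-l}\mathcal S_l$, and $\|u\|_*\le CT^{-l}\mathcal S_l$ for the other three norms.*

(b) *$\|f-u\|_*\le C\|f\|_*$, and $\|r_P\|_{(1)}\le CT^a\|r_P\|_{(2)}$ in cases* (i)–(v).

(c) *$|e_P(k)|\le C|P|\sigma^{-1}(1+|z_k|)^{-4}$, and $|P|\le C\|e_P\|_*$.*

*Proof.* Let $\tau=T/\sigma\le1$ and $K_\tau(k)=\frac1{2\pi}\int\chi(\theta/\tau)e^{-ik\theta}d\theta$. Then $K_\tau(k)=\tau\check\chi(\tau k)$ for a Schwartz function $\check\chi$, and $f-u=K_\tau*f$.

(a) We have $u=g*f$, where $g(k)=\mathrm I[k=0]-K_\tau(k)$. The Fourier series of $g$ vanishes near zero, so $g$ annihilates polynomials. Hence, reading the binomial coefficient as a polynomial in $m$,
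$$I^jg(k)=\sum_{m\le k}\binom{k-m+j-1}{j-1}g(m)=-\sum_{m>k}\binom{k-m+j-1}{j-1}g(m).$$
Using the first sum for $k<0$ and the second for $k\ge0$ gives
$$|I^jg(k)|\le C\sum_{|m|\ge|k|}|m|^{j-1}|K_\tau(m)|\le C\tau^{1-j}(1+\tau|k|)^{-2}.$$
Thus $\|I^jg\|_\infty\le C\tau^{1-j}$ and $\|I^jg\|_1\le C\tau^{-j}$. Now apply Young's inequality to $u=I^lg*\nabla^lf$ and $Iu=I^{l+1}g*\nabla^lf$.

(b) The first claim holds because $\|K_\tau\|_1\le C$. For the second, use
$$r_P=K_{2\tau}*r_P=\nabla K_{2\tau}*Ir_P,$$
together with $\|\nabla K_{2\tau}\|_1\le C\tau$, $\|\nabla K_{2\tau}\|_\infty\le C\tau^2$ and (2.2).

(c) The first claim follows from (2.1) by integrating by parts up to four times. For the second, choose smooth functions $\psi_0,\dots,\psi_N$ supported in $[-\frac12,\frac12]$ with $\int\psi_j(t)t^me^{-t^2/2}dt=\mathrm I[j=m]$ for $m\le N$. The $j$th coefficient of $P$ is then
$$\int\psi_j\hat e_P=\sum_ke_P(k)w_j(z_k)=\sum_kIe_P(k)\bigl(w_j(z_k)-w_j(z_{k+1})\bigr),$$
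where $w_j(z)=\int\psi_j(t)e^{itz}dt$ is a fixed Schwartz function. For each of the four norms, one of the two sums is at most $C\|e_P\|_*$ in modulus. ∎

*Proof of Theorem 2.1.* By Lemma 2.3(c) and (b),
$$\|e_P\|_{(1)}\le C|P|\le C\|e_P\|_{(2)}\le C\bigl(\delta_{(2)}+\|r_P\|_{(2)}\bigr).$$
Add the bounds for $\|r_P\|_{(1)}$ and $\|u\|_{(1)}$, and take the infimum over $P$. ∎

The next lemma is a version of the truncation argument used in the method of cumulants [7, 17]. Let $\varphi(t)=\mathbb Ee^{it(W-\mu)/\sigma}$ and $\nu=1/(2\gamma+1)$. Define $a_k=a_k(F)$ by the formal identity $\sum_ka_kz^k=\exp\bigl(\sum_j\lambda_jz^j/j!\bigr)$.

**Lemma 2.4.** *Let $F\in\mathcal C(\gamma,\eta)$, with $\eta$ sufficiently small in terms of $\gamma$ and $N$. For $|t|\le\eta^{-\nu}/20$,*
$$|\varphi(t)|\le7e^{-t^2/2},\qquad\Bigl|\varphi(t)-e^{-t^2/2}\sum_{k\le N}a_k(it)^k\Bigr|\le C(\gamma,N)\,\eta^{N+1}e^{-t^2/4}.$$

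*Proof.* The number $k!a_k$ is the sum of $\prod_B\lambda_{|B|}$ over the partitions of $\{1,\dots,k\}$ into blocks $B$. There are at most $k!$ partitions, so $|a_k|\le(k^\gamma\eta)^k$.

Let $r$ be the largest even integer with $r^{\gamma+1/2}\eta\le\frac12$. For small $\eta$, we have $r>N$ and $|t|\le e^{-2}\sqrt r$. Put
$$\psi(z)=e^{z^2/2}\sum_{k\le r}a_kz^k=\sum_k\psi_kz^k.$$
For $|z|\le\sqrt r$ and $k\le r$ we have $|a_kz^k|\le2^{-k}$. Cauchy's estimate therefore gives $|\psi_k|\le2e^{r/2}r^{-k/2}$ for all $k$. For $k\le r$, the number $k!\psi_k$ is the $k$th moment of $(W-\mu)/\sigma$. Since $r$ is even, Taylor's theorem yields
$$|\varphi(t)-\psi(it)|\le\psi_r|t|^r+\sum_{k\ge r}|\psi_k||t|^k\le5e^{-r}.$$
This proves the first claim. The second follows from $e^{-r}\le C\eta^{N+1}e^{-t^2/4}$ and
$$\sum_{N<k\le r}|a_k||t|^k\le(\eta|t|)^{N+1}\sum_{k>N}k^{\gamma(N+1)}2^{N+1-k}.\qquad∎$$

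*Proof of Theorem 2.2.* If $\eta$ is bounded below, then $\delta_{\rm TV},\delta_{\rm K},\delta_{\rm W}$ and $\delta_{\rm cum}$ are at most $C$. Also $\delta_{\rm loc}\le C(1+\mathcal S_l)$, by Theorem 2.1(i) with $T=1$ and $P=0$. So we may assume that $\eta$ is small.

Take $N=3l$ and $T=\eta^{-\nu}/200\ge1$. As $|\varphi(2\pi\sigma)|=1$, Lemma 2.4 forces $\eta^{-\nu}/20<2\pi\sigma$, and so $T\le\sigma$. Let
$$P(t)=\sum_{k=1}^N\bigl(a_k(F)-a_k(G)\bigr)(it)^k.$$
The map $(\lambda_1,\dots,\lambda_N)\mapsto(a_1,\dots,a_N)$ and its inverse are polynomial, hence Lipschitz on bounded sets. Thus $|P|\asymp\delta_{\rm cum}$. Since $P(0)=0$, both $e_P$ and $r_P$ sum to zero. Lemma 2.3(c) and (2.2) now give $\|e_P\|_*\asymp\delta_{\rm cum}$ for all four norms.

By Lemma 2.4 and (2.1), $\|r_P\|_{\rm loc}\le C\eta^{N+1}$. Since $r_P=K_\tau*f-e_P$, we also have $\sum_kz_k^2|r_P(k)|\le C$. Splitting the sum at $|z_k|=\eta^{-l}$ gives
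$$\sum_k(1+|z_k|)|r_P(k)|\le C\eta^{N+1-2l}+C\eta^l\le C\eta^l.$$
Hence $\|r_P\|_*\le C\eta^l$ for all four norms. Finally, $\|u\|_*\le C\eta^{\nu(l-1)}\mathcal S_l$ by Lemma 2.3(a). The triangle inequality completes the proof. ∎

**Remarks.**

1. Theorem 2.1 contains [14, Theorem 2.2]. Taking $T=1$ and $P=0$ gives $d_{(1)}\le C(\sigma^{-a}d_{(2)}+\sigma^bD)$ for every $\sigma\ge1$, where $D=\|\Delta^lf\|_1$. Choose $\sigma^{a+b}=d_{(2)}/D$ if this ratio is at least one, and use $d_{(1)}\le2d_{(2)}$ otherwise. The result is $d_{(1)}\le Cd_{(2)}^{1-\beta}D^\beta$ with $\beta=a/(a+b)$, which is the exponent of [14]. The version for block averages follows by applying this to the averaged distributions.

2. Röllin and Ross raise the possibility that their exponents can be increased. Smoothness alone does not allow this, so Theorem 2.2 needs some additional hypothesis. Let $G$ be translated Poisson with parameters $0$ and $\sigma^2\to\infty$, and let $T=\sqrt\sigma$. Define $F$ by $f(k)=c\sigma^{-1}T^{1-l}\psi(Tk/\sigma)$, where $c$ is small and $\psi\ne0$ is smooth, odd and supported in $[-1,1]$. Then $\sigma^l(D_l(F)+D_l(G))=O(1)$, while
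$$\delta_{\rm loc}\asymp T^{1-l},\qquad\delta_{\rm TV}\asymp\delta_{\rm K}\asymp T^{-l},\qquad\delta_{\rm W}\asymp T^{-l-1}.$$
Thus $\delta_{(1)}\asymp\delta_{(2)}^{1-\beta}$ in all five cases.

## 3. Estimating smoothness of arbitrary order

Theorem 2.2 is most useful for large $l$, whereas the exchangeable pair bounds of [14] cover $l\le2$. We therefore work with characteristic functions.

**Lemma 3.1.** *Let $W$ be integer valued with mean $\mu$ and variance $\sigma^2\ge1$. If $|\varphi(t)|\le A(1+|t|)^{-2l-2}$ for $|t|\le\pi\sigma$, then $D_l(W)\le C(l)A\sigma^{-l}$.*

*Proof.* Since $|\varphi''|\le1$, we have $|\varphi'(t)|\le(|\varphi(t)|+|\varphi(t\pm s)|)/s+s/2$. Take $s=(1+|t|)^{-l-1}$, with the sign chosen so that $|t\pm s|\le\pi\sigma$. As $A\ge1$, this gives $|\varphi'(t)|\le CA(1+|t|)^{-l-1}$.

Let $g=\sigma^l\nabla^l\mathbb P(W=\cdot)$. Then $\hat g(t)=\sigma^l(1-e^{it/\sigma})^l\varphi(t)$, so $|\hat g|+|\hat g'|\le CA/(1+|t|)$. Parseval's identity gives $\sum_k(1+z_k^2)g(k)^2\le CA^2/\sigma$, and Cauchy–Schwarz gives $\|g\|_1\le CA$. ∎

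The next lemma is the decoupling inequality of Berkowitz [5]; see also [16]. Let $W$ be a function of independent blocks of variables $X_0,\dots,X_k$. For $S\subseteq\{1,\dots,k\}$, obtain $W^S$ by replacing $X_i$ with an independent copy $X_i'$ for each $i\in S$. We call $Y=\sum_S(-1)^{|S|}W^S$ the *difference of $W$ over* $X_1,\dots,X_k$. A term of $W$ that omits one of these $k$ blocks contributes nothing to $Y$.

**Lemma 3.2.** $|\mathbb Ee^{i\theta W}|^{2^k}\le|\mathbb Ee^{i\theta Y}|$.

*Proof.* We have $|\mathbb Ee^{i\theta W}|^2\le\mathbb E\bigl|\mathbb E[e^{i\theta W}\mid X_j,\,j\ne1]\bigr|^2=\mathbb Ee^{i\theta(W-W^{\{1\}})}$. Absorb $X_1$ and $X_1'$ into $X_0$ and iterate. ∎

Our differences will be almost linear in the remaining variables. The Taylor expansion used to exploit this also comes from [5, 16].

**Lemma 3.3.** *Let $\xi_1,\dots,\xi_m$ be independent $\mathrm{Be}(q)$ variables, and let $R$ be a real polynomial in them of degree at most $d$. Let $b_j\in[-\pi,\pi]$ and $v=q(1-q)\sum_jb_j^2$. For every integer $r\ge1$,*
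$$\bigl|\mathbb Ee^{i(\sum_jb_j\xi_j+R)}\bigr|\le C(d,r)\bigl(e^{-v/10}+(\mathbb ER^{2r})^{1/2}\bigr).$$

*Proof.* Let $g=\sum_Sg_S$ be the Hoeffding decomposition of $g=e^{i\sum b_j\xi_j}$. Then $\mathbb E|g_S|^2=\prod_{j\in S}v_j\prod_{j\notin S}(1-v_j)$, where
$$v_j=2q(1-q)(1-\cos b_j)\ge\tfrac25q(1-q)b_j^2.$$
Hence
$$\sum_{|S|\le dr}\mathbb E|g_S|^2\le2^{dr}\prod_j(1-v_j/2)\le2^{dr}e^{-v/5}.$$
The polynomial $Q=\sum_{j<r}(iR)^j/j!$ has degree at most $dr$ and satisfies $|e^{iR}-Q|\le|R|^r$. So $|\mathbb EgQ|\le2^{dr/2}e^{-v/10}\bigl(1+(\mathbb ER^{2r})^{1/2}\bigr)$, and the claim follows. ∎

We also use two standard results.

*Hypercontractivity* [12, Theorem 10.21]. If $R$ is a polynomial of degree at most $d$ in independent $\mathrm{Be}(q)$ variables, then for $r\ge2$,
$$\|R\|_{L^r}\le\Bigl(\frac{r-1}{\min(q,1-q)}\Bigr)^{d/2}\|R\|_{L^2}.\tag{3.1}$$

*Janson's inequality* [9, Theorem 2.14]. Let $Z$ count the members of a family of sets that are contained in a random set with independently chosen elements. Then
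$$\mathbb P(Z\le\mathbb EZ/2)\le\exp\bigl(-(\mathbb EZ)^2/(8\Sigma)\bigr).\tag{3.2}$$
Here $\Sigma$ is the expected number of ordered pairs of intersecting, possibly equal, members that are both contained in the random set.

## 4. Applications

As in [14], we approximate by the translated Poisson distribution $\mathrm{TP}(\mu,\sigma^2)$. This is the law of $s+\mathrm{Po}(\mu-s)$, where $s=\lfloor\mu-\sigma^2\rfloor$. It satisfies $D_l=O(\sigma^{-l})$ for each $l$ [14, Lemma 4.1]. From now on, $\mu$ and $\sigma^2$ are the mean and variance of $W$, and all distances are between $\mathscr L(W)$ and $\mathrm{TP}(\mu,\sigma^2)$.

**Corollary 4.1.** *Suppose that $\sigma\ge1$ and $|\kappa_j(W)|\le j^{\gamma j}\sigma^j\zeta^{j-2}$ for all $j\ge3$, where $\gamma\ge1$ and $0<\zeta\le1$. If $l\ge6\gamma+4$, then*
$$d_{\rm TV}+\sigma d_{\rm loc}\le C(l,\gamma)\,(\zeta+\sigma^{-1})\bigl(1+\sigma^lD_l(W)\bigr).$$

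*Proof.* The translated Poisson distribution has $\lambda_1=0$, $|\lambda_2|\le\sigma^{-2}$ and $|\lambda_j|\le2\sigma^{2-j}$ for $j\ge3$. So both laws lie in $\mathcal C(\gamma,\eta)$ with $\eta^3=\max(\zeta,\sigma^{-1})$, and $\delta_{\rm cum}\le C\eta^3$. Apply Theorem 2.2. ∎

### 4.1. Isolated vertices in $G(n,p)$

Let $W$ be the number of isolated vertices, and put $q=1-p$. Then $\mu=nq^{n-1}$ and $\sigma^2=\mu(1+(np-1)q^{n-2})$. In the regime below, Röllin and Ross [14] proved $d_{\rm loc}=O(\sigma^{-3/2})$. When $np$ has a finite positive limit, Barbour, Röllin and Ross [4] improved this to $O(\sigma^{-2}\sqrt{\log\sigma})$.

**Theorem 4.2.** *If $\liminf np>0$ and $\mu\to\infty$, then $d_{\rm loc}=O(\sigma^{-2})$ and $d_{\rm TV}=O(\sigma^{-1})$.*

*Proof.* The hypotheses give $p\to0$ and $\sigma^2\asymp\mu$. Let $W_U$ count the isolated vertices in $U\subseteq[n]$. We first show that, for an absolute constant $\gamma$, all $n$ and all $p\le\frac12$,
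$$|\kappa_j(W_U)|\le j^{\gamma j}(1+\mu),\qquad j\ge2.\tag{4.1}$$
For $j>n$ this follows from $|\kappa_j(W_U)|\le(j!)^2n^j$, so let $j\le n$.

The $j$th factorial moment of $W_U$ is $q^{j(n-1)}\sum_{v\in U^j}\prod_{s<t}(1+u_{st})$, where $u_{st}=-1$ if $v_s=v_t$ and $u_{st}=p/q$ otherwise. The $j$th factorial cumulant is obtained by replacing the product with $\sum_\Gamma\prod_{st\in\Gamma}u_{st}$, summed over connected graphs $\Gamma$ on $[j]$.

As in Penrose's tree identity [13], group these graphs by their minimal spanning tree for a fixed ordering of the edges. Each group sums to the product of the $u_{st}$ over the tree, times some factors $1+u_{st}\in[0,1/q]$. The factorial cumulant is therefore at most
$$nj^{j-2}(1+2np)^{j-1}q^{j(n-1)-\binom j2}\le\mu j^j\bigl((1+2np)q^{n/2-1}\bigr)^{j-1}\le\mu(Cj)^j$$
in modulus. Since $\kappa_j$ is a sum of at most $j!$ factorial cumulants of order at most $j$, (4.1) follows. In particular,
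$$\mathbb E(W_U-\mathbb EW_U)^{2r}\le C_r(1+\mu)^r.\tag{4.2}$$

Now let $|U|=\lceil n/2\rceil$, and let $L$ be the set of vertices of $U^c$ with a neighbour in $U^c$. Let $\mathcal F$ be generated by all edge indicators except those between $L$ and $U$. Given $\mathcal F$, the variable $W-W_U$ is constant and $W_U$ is binomial with variance $\mathbb E[W_U\mid\mathcal F](1-q^{|L|})$.

Apply (4.2) to the graph on $U^c$ and, with Jensen's inequality, to $W_U$. Outside an event of probability $O(\mu^{-r})$, we get $|L|\ge cn$ and $\mathbb E[W_U\mid\mathcal F]\ge\mu/4$. Hence $|\varphi(t)|\le e^{-ct^2}+O(\sigma^{-2r})$ for $|t|\le\pi\sigma$ and every $r$. Lemma 3.1 and Corollary 4.1, with $\zeta=\sigma^{-1}$, finish the proof. ∎

### 4.2. Subgraph counts in $G(n,p)$

Let $H$ be a connected graph on $[h]$, $h\ge2$, with $e_H$ edges, and let $W$ count its copies in $G(n,p)$. For $S\subseteq[h]$, let $e(S)$ be the number of edges of $H[S]$, and put
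$$\Psi_S=n^{|S|}p^{e(S)},\qquad\Psi_H=\Psi_{[h]},\qquad\Phi=\min\{\Psi_S:e(S)\ge1\}.$$
We assume throughout that $p\le p_0<1$ and $\Phi\to\infty$. Then $\sigma^2\asymp\Psi_H^2/\Phi$ [9, Lemma 3.5]. The standardized count is asymptotically normal [15], with Wasserstein error $O(\Phi^{-1/2})$ [3].

Gilmer and Kopparty [8] conjectured that, for connected $H$, the local limit theorem holds whenever the central limit theorem does; see [1, 6] for this formulation. Triangles were treated in [14, 8, 1]. For constant $p$, Berkowitz [5] treated cliques, and Sah and Sawhney [16] treated all connected $H$, with scaled error $n^{-1/2+o(1)}$. Cohen Antonir, Hoshen and Zhukovskii [6] settled cliques for $p\le\frac12$. Their error bounds exceed $\Phi^{-1/2}$ by factors ranging from logarithms to powers of $n$.

**Theorem 4.3.** *Suppose that, for some fixed $\varepsilon>0$,*
$$\min\{np,\ \Psi_H/\Phi\}\le\Phi^{1-\varepsilon}.\tag{4.3}$$
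*Then $D_l(W)=O(\sigma^{-l})$ for every $l$, and*
$$d_{\rm TV}+\sigma d_{\rm loc}=O(\Phi^{-1/2}).$$
*Moreover, with $\lambda_3=\kappa_3(W)/\sigma^3=O(\Phi^{-1/2})$, uniformly in $k\in\mathbb Z$,*
$$\sigma\,\mathbb P(W=k)=\frac{e^{-z_k^2/2}}{\sqrt{2\pi}}\Bigl(1+\frac{\lambda_3}6(z_k^3-3z_k)\Bigr)+O(\Phi^{-1}).\tag{4.4}$$
*If $p\le\frac13$, then $\lambda_3\asymp\Phi^{-1/2}$, so the scaled error of the normal density has exact order $\Phi^{-1/2}$.*

For $h\ge3$, let $m_2=\max_{|S|\ge3}(e(S)-1)/(|S|-2)$. The graph $H$ is *2-balanced* if $S=[h]$ attains this maximum. Cliques, cycles and trees are examples.

**Corollary 4.4.** *The conclusions of Theorem 4.3 hold if $H$ is 2-balanced. They hold for every connected $H$ if $p\ge n^{-1/m_2}$.*

*Proof.* If $e(S)\ge1$, then $\Psi_S\ge n^2p\,(np^{m_2})^{|S|-2}$. For $np^{m_2}\ge1$, this gives $\Phi=n^2p\ge(np)^2$. For $np^{m_2}<1$ and 2-balanced $H$, it gives $\Phi=\Psi_H$. In both cases (4.3) holds with $\varepsilon=\frac12$. ∎

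Condition (4.3) cannot be dropped, and the next result shows that it locates the correct power of $n$ for a particular graph.

**Proposition 4.5.** *Let $H$ be $K_4$ with one pendant edge. If $n^{-2/3}\ll p\ll n^{-3/5}$, then $\Phi\to\infty$, but $\sigma\max_k\mathbb P(W=k)\to\infty$ and $d_{\rm TV}\to1$. In particular, the Gilmer–Kopparty conjecture is false. If $p\ge n^{-3/5+c}$ for some $c>0$, then (4.3) holds.*

*Proof.* For $p\ge n^{-2/3}$ we have $\Phi=\min(n^2p,n^4p^6)$, which gives the last claim. In the first range, $1\ll\Phi=n^4p^6\ll np$ and $\sigma\asymp np\sqrt\Phi$.

Let $x_f$ be the edge indicators, let $I_Q$ indicate that the 4-set $Q$ spans a clique, and put $d=4(n-4)p$. Then
$$W-d\sum_QI_Q=\sum_Q\ \sum_{f:\,|f\cap Q|=1}I_Q(x_f-p).$$
In the second moment of this sum, the term indexed by $(Q,f),(Q',f')$ vanishes unless $f=f'$, or both $f\subset Q'$ and $f'\subset Q$. Also
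$$\sum_{Q\cap Q'\ne\emptyset}\mathbb EI_QI_{Q'}\le C\sum_{s=1}^4\Phi^2n^{-s}p^{-\binom s2}\le C\Phi.$$
So intersecting pairs contribute $O((np+1)\Phi)$, and disjoint pairs contribute $O(p\Phi^2)$. The total is $O(np\Phi)=o(d^2)$.

With probability tending to one, $W$ is therefore within $o(d)$ of $d\mathbb Z$. Since $1\ll d\ll\sigma$, Chebyshev's inequality confines $W$, with probability tending to one, to a set of $o(\sigma)$ integers. Such a set has translated Poisson measure $o(1)$. ∎

**Remark.** Counterexamples with disconnected $H$ were already known [16]. We do not determine, for every $H$, what happens when (4.3) fails, and we do not treat $p\to1$.

Call a quantity *negligible* if it is $O(\Phi^{-r})$ for every $r$. The main ingredient of Theorem 4.3 is the following estimate, whose proof occupies the end of this section.

**Lemma 4.6.** *Assume (4.3), and fix $c_0>0$. Then $\mathbb Ee^{i\theta W}$ is negligible, uniformly for $\Phi^{c_0}/\sigma\le|\theta|\le\pi$.*

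Under (4.3) we have $\Psi_H\le\Phi^h$. Indeed, either $\Psi_H\le\Phi^2$, or $np\le\Phi$ and we can grow a set attaining $\Phi$ one adjacent vertex at a time. Hence $c\Phi^{1/2}\le\sigma\le C\Phi^h$. We also use the expansion
$$W=\sum_Ew_E\prod_{f\in E}(x_f-p),\qquad w_E=p^{e_H-|E|}\,\#\{\text{copies of }H\text{ in }K_n\text{ containing }E\},\tag{4.5}$$
where $E$ ranges over edge sets of $K_n$.

*Proof of Theorem 4.3.* We bound the cumulants by the usual overlap count; compare [9, Chapter 6]. The joint cumulant of the indicators of $j$ copies vanishes unless they can be ordered so that each copy after the first shares an edge with an earlier one. Its modulus is at most $(j!)^2$ times the probability that all the copies are present.

Sum over the copies in such an order. The first contributes at most $\Psi_H$. For each later copy, let $S\subseteq[h]$ be the set of its vertices placed on earlier vertices, so that $e(S)\ge1$. There are at most $(2hj)^h$ choices for $S$ and its placement. The remaining vertices contribute at most $\Psi_H/\Psi_S\le\Psi_H/\Phi$. Thus, for some $\gamma=\gamma(H,p_0)$ and all $j\ge3$,
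$$|\kappa_j(W)|\le(j!)^3(2hj)^{hj}\Psi_H^j\Phi^{1-j}\le j^{\gamma j}\sigma^j\Phi^{-(j-2)/2}.$$

So Lemma 2.4 applies with $\eta=\Phi^{-1/6}$. Together with Lemma 4.6 for $c_0=\nu/7$ and the bound $\sigma\le C\Phi^h$, it gives $|\varphi(t)|\le C_r(1+|t|)^{-r}$ for $|t|\le\pi\sigma$ and every $r$. Lemma 3.1 and Corollary 4.1 give the first two claims.

For (4.4), use (2.1), Lemma 4.6 and Lemma 2.4 with $N=5$. Here $a_1=a_2=0$, $a_3=\lambda_3/6$, and $a_4$ and $a_5$ are $O(\Phi^{-1})$.

Finally, let $p\le\frac13$, and expand $\mathbb E(W-\mu)^3$ using (4.5). All terms are nonnegative, and $\mathbb E(x_f-p)^3\ge2p/9$. Keep only the diagonal terms in which $E$ is a copy of a subgraph attaining $\Phi$. This gives $\kappa_3(W)\ge c\Phi(\Psi_H/\Phi)^3\ge c\sigma^3\Phi^{-1/2}$. ∎

We turn to Lemma 4.6. Put $b=\min\{c_0/2,1/(4h)\}$. Call $p$ *dense* if $p^{e_H}\ge n^{-b/6}$, and *sparse* otherwise. We take $\Phi$, and hence $n$, to be large.

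Both cases use a set $J\subseteq[h]$ with $H[J]$ connected, an edge $e_0$ of $H[J]$, and disjoint sets $V_i\subseteq[n]$ for $i\in J$. For an edge $e=ij$ of $H[J]$, let the *class* $B_e$ be the set of pairs joining $V_i$ to $V_j$, and put $A=B_{e_0}$. A map $\beta$ on $J$ is *partite* if $\beta(i)\in V_i$ for all $i\in J$. An edge set meeting every class has a vertex in each $V_i$. If it has exactly one in each, then its edges in the classes form the image of $H[J]$ under a partite map.

#### Proof of Lemma 4.6 for dense $p$

This part adapts the approach of [5, 16]. Here $n\le\Phi\le n^2$ and $\sigma\le Cn^{h-1}$, so it suffices to treat $n^{1+b-h}\le|\theta|\le\pi$. Write $y_f=x_f-x_f'$.

Suppose first that $|\theta|\ge n^{-1/4}$. Take $m=\lfloor n/h\rfloor$ vertex-disjoint embeddings $\beta_1,\dots,\beta_m$ of $H$ in $K_n$. Form the difference of $W$ over the $e_H$ blocks $\{\beta_s(e):s\le m\}$. A copy meeting every block has exactly one vertex in each set $\{\beta_s(i):s\le m\}$, so by connectivity it is the image of a single $\beta_s$. Thus $Y=\sum_s\prod_ey_{\beta_s(e)}$, and
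$$0\le\mathbb Ee^{i\theta Y}=\bigl(1-(2p(1-p))^{e_H}(1-\cos\theta)\bigr)^m\le\exp(-cn^{1/2-b/6}).$$
Lemma 3.2 gives the claim.

Otherwise $|\theta|=n^{u-h}$ with $1+b\le u\le h-\frac14$. Choose $k\in\{2,\dots,h\}$ with $k/2+b\le u\le k-\frac14$, and set $m=\lceil n^{(b+2k-2u)/k}\rceil$. Then
$$n^{2b}\le m\le n/h,\qquad\theta^2n^{2(h-k)}m^k\asymp n^b.\tag{4.6}$$
Let $H[J]$ have the most edges among the connected $k$-vertex subgraphs of $H$, and take $|V_i|=m$. Let $Y$ be the difference of $W$ over the classes $B_e$, $e\ne e_0$.

In (4.5), only sets $E$ meeting every class give terms of $Y$ that depend on $(x_f)_{f\in A}$. If such an $E$ has $k$ vertices and $w_E\ne0$, then it is a partite image of $H[J]$, by maximality. Hence
$$Y=Y_0+w\sum_{f\in A}g_fx_f+R,\qquad g_f=\sum_{\substack{\beta\text{ partite}\\\beta(e_0)=f}}y_\beta,\qquad y_\beta=\prod_{e\ne e_0}y_{\beta(e)}.$$
Here $Y_0$ does not depend on $(x_f)_{f\in A}$, and $cp^{e_H}n^{h-k}\le w\le Cn^{h-k}$. The term $R$ collects the sets $E$ that meet every class and have more than $k$ vertices. By orthogonality,
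$$\mathbb Eg_f^2\le m^{k-2},\qquad\mathbb E(\theta R)^2\le C\theta^2\sum_{j=k+1}^hm^kn^{j-k}n^{2(h-j)}\le Cn^{b-1}.$$

Let $Q=\sum_fg_f^2$, so that $\mathbb EQ\ge cp^{e_H-1}m^k$. Its variance is a sum of terms $\operatorname{Cov}(y_{\beta_1}y_{\beta_2},y_{\beta_3}y_{\beta_4})$, where $\beta_1=\beta_2$ and $\beta_3=\beta_4$ on $e_0$. Such a term vanishes if some $y_f$ occurs exactly once. So a nonzero term uses at most two vertices of each $V_i$.

If it uses exactly two in every $V_i$, then each $i$ splits the four maps into two pairs. Adjacent vertices give the same pairing. By connectivity, $\beta_1=\beta_2$ and $\beta_3=\beta_4$, with disjoint images, and the covariance is zero. Therefore $\operatorname{Var}Q\le Cm^{2k-1}$.

Now (3.1) gives, for each $r\ge2$,
$$\|Q/\mathbb EQ-1\|_{L^r}\le C_rp^{-2e_H}m^{-1/2}\le C_rn^{-2b/3},$$
$$\|g_f\|_{L^r}\le C_rn^{b/12}m^{k/2-1},\qquad\|\theta R\|_{L^r}\le C_rn^{-1/4}.$$
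Outside an event of negligible probability, we thus have $Q\ge\mathbb EQ/2$ and $\max_f|g_f|\le n^{b/2}m^{k/2-1}$. By (4.6), it then follows that
$$|\theta wg_f|\le Cn^b/m\le\pi,\qquad p(1-p)\theta^2w^2Q\ge cp^{3e_H}n^b\ge cn^{b/2}.$$
Apply Lemma 3.3 to $(x_f)_{f\in A}$, conditionally on all other variables, and take expectations. This shows that $\mathbb Ee^{i\theta Y}$ is negligible, and Lemma 3.2 finishes the dense case. ∎

#### Proof of Lemma 4.6 for sparse $p$

For sparse $p$, rare configurations can dominate the moments of the nonlinear remainder. We avoid them by first exposing a slightly denser graph. We then choose the $V_i$ at random and discard the edges of $A$ at which the remainder is large.

Define $\omega$ and $\Lambda$ by
$$\omega^{8h+18}=\Phi^{\min\{\varepsilon,\,b/(12e_H)\}},\qquad\Lambda=\min\{n,\Phi,1/p\}.$$
Since $\Phi\le n^2$, we have $\Lambda\ge\omega^{8h+18}$. We will repeatedly use
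$$\Psi_S\Psi_{S'}\ge\Psi_{S\cup S'}\Psi_{S\cap S'},\qquad\text{and}\qquad\Psi_S\ge\min(n,\Phi)\ \text{ for }S\ne\emptyset.\tag{4.7}$$
Call $J$ *closed* if $\Psi_S\ge\Psi_J$ for all $S\supseteq J$. Each closed set controls one band of frequencies.

**Lemma 4.7.** *Assume (4.3), with $p$ sparse. Let $J$ be closed, with $H[J]$ connected and containing the edge $e_0$. Put $L=\Psi_H/\Psi_J$ and $M=\min\{\Psi_S:e_0\subseteq S\subseteq J\}$. Then $\mathbb Ee^{i\theta W}$ is negligible, uniformly for*
$$\frac{\omega^{4h+5}}{L\sqrt M}\le|\theta|\le\frac1{\omega^4L}.\tag{4.8}$$
*If $J=[h]$, the upper limit may be replaced by $\pi$.*

We first deduce Lemma 4.6. Let $J_0$ attain $\Phi$, and let $e_0$ be any of its edges, so that $M_0=\Phi$. Given $J_s\ne[h]$, choose an edge $uv$ with $u\in J_s$ and $v\notin J_s$. Let $J_{s+1}$ minimize $\Psi$ among the supersets of $J_s\cup\{v\}$, and take $uv$ as its distinguished edge. These sets are closed, and they increase to $[h]$. They are connected, since deleting a superfluous component would decrease $\Psi$.

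Let $L_s$ and $M_s$ be the corresponding parameters, and put $\Theta=\Psi_{J_{s+1}}/\Psi_{J_s}=L_s/L_{s+1}$. By minimality, $\Theta\le\min\{np,\Psi_H/\Phi\}$. If $\{u,v\}\subseteq S\subseteq J_{s+1}$, then (4.7) gives
$$\Psi_S\ge\Psi_{S\cup J_s}\Psi_{S\cap J_s}/\Psi_{J_s}\ge\Theta\min(n,\Phi).$$
By (4.3), it follows that
$$M_{s+1}/\Theta^2\ge\min(1/p,\Phi^\varepsilon)\ge\omega^{8h+18}.$$
So the band (4.8) for $J_{s+1}$ begins no later than the band for $J_s$ ends. The first band begins below $C\omega^{4h+5}/\sigma\le\Phi^{c_0}/\sigma$, and the last ends at $\pi$. This proves Lemma 4.6. ∎

*Proof of Lemma 4.7.*

**Step 1: vertex weights.** Write $\rho_S=\prod_{i\in S}\rho_i$. For nonempty $S\subseteq J$, put $\ell(S)=M$ if $e_0\subseteq S$, and $\ell(S)=\Lambda$ otherwise. Note that $M\ge\Lambda$. We claim that there are $\rho_i\in(0,1]$, $i\in J$, with
$$\Psi_S\rho_S\ge\ell(S)\ \text{ for }\emptyset\ne S\subseteq J,\qquad\Psi_J\rho_J=M.\tag{4.9}$$

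The inequalities hold when every $\rho_i=1$, and they define a compact set. Minimize $\rho_J$ on this set, and call $S$ *tight* if its inequality is an equality. By minimality, each vertex of $J$ lies in a tight set.

We now use the standard uncrossing argument. If tight sets $S$ and $S'$ intersect, then by (4.7),
$$\Psi_{S\cup S'}\rho_{S\cup S'}\le\ell(S)\ell(S')/\ell(S\cap S')\le\ell(S\cup S').$$
If they are disjoint and joined by an edge, then the left side is at most $p\,\ell(S)\ell(S')\le p\Lambda\,\ell(S\cup S')\le\ell(S\cup S')$. In both cases the union is tight. As $H[J]$ is connected, $J$ is tight, which proves (4.9).

Put $\tilde\rho_i=\omega^{-8}\rho_i$ and $\tilde M=\Psi_J\tilde\rho_J\ge\omega^{-8h}M$.

**Step 2: a denser graph.** Let $G^+\sim G(n,2p)$. Realize $G(n,p)$ by keeping the edges $f$ of $G^+$ with $\xi_f=1$, where the $\xi_f$ are independent $\mathrm{Be}(\frac12)$ variables. Let $\xi_f'$ be independent copies.

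Let $\mathcal G$ be the following event: for $S\in\{J,[h]\}$ and every $K\subseteq S$, each embedding of $H[K]$ in $G^+$ has at most $\omega\Xi_{K,S}$ extensions to an embedding of $H[S]$ in $G^+$, where
$$\Xi_{K,S}=\max_{K\subseteq K'\subseteq S}\Psi_S/\Psi_{K'}\ge1.$$

We bound $\mathbb P(\mathcal G^c)$ by a moment argument as in [10]. Count the $r$-tuples of embeddings of $H[S]$ that agree on $K$, adding one embedding at a time. An embedding that places exactly $K'\supseteq K$ on earlier vertices contributes a factor of at most $C_r\Psi_S/\Psi_{K'}$ to the expectation. The expected number of tuples is therefore at most $C_r\Psi_S\Xi_{K,S}^{r-1}$. Since $\Psi_S\le\Psi_H\le\Phi^h$, Markov's inequality gives $\mathbb P(\mathcal G^c)\le C_r\Phi^h\omega^{-r}$ for every $r$. Thus $\mathbb P(\mathcal G^c)$ is negligible.

On $\mathcal G$, the graph $G^+$ contains at most $\omega\Psi_H$ embeddings of $H$ and at most $\omega\Psi_J$ embeddings of $H[J]$. Because $J$ is closed, each embedding of $H[J]$ has at most $\omega L$ extensions to $H$.

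**Step 3: random parts.** Fix disjoint sets $U_1,\dots,U_h\subseteq[n]$ of size $\lfloor n/h\rfloor$. For $i\in J$, form $V_i$ by keeping each vertex of $U_i$ with probability $\tilde\rho_i$, independently of everything else. For $i\notin J$, put $V_i=U_i$. Define four counts in $G^+$.

- $X_0$ counts the copies of $H$ with a vertex in every $V_i$, $i\in J$.
- $X_1$ counts those among them with at least two vertices in some $V_i$, $i\in J$. We call these copies *stray*.
- $X_2$ counts the ordered pairs of distinct partite embeddings of $H[J]$ that agree on $e_0$.
- $X_3$ counts the partite embeddings of $H[J]$.

On $\mathcal G$, Step 2 gives
$$\mathbb E[X_0\mid G^+]\le C\omega L\tilde M,\qquad\mathbb E[X_1\mid G^+]\le C\omega^{-7}L\tilde M,\qquad\mathbb E[X_3\mid G^+]\le\omega\tilde M.$$

For $X_2$, consider pairs of embeddings that send each $i\in J$ into $U_i$ and agree exactly on $K$, where $e_0\subseteq K\subsetneq J$. There are at most $\omega^2\Psi_J^2/\Psi_{K'}$ such pairs, for some $K'$ with $K\subseteq K'\subseteq J$. Both members are partite with probability $\tilde\rho_J\tilde\rho_{J\setminus K}\le\omega^{-8}\tilde\rho_J\rho_{J\setminus K'}$. By (4.9), $\Psi_J\rho_{J\setminus K'}\le\Psi_{K'}$. Hence $\mathbb E[X_2\mid G^+]\le C\omega^{-6}\tilde M$ on $\mathcal G$.

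By Markov's inequality, the event
$$\mathcal E=\{X_0\le\omega^2L\tilde M,\ \ X_1\le\omega^{-6}L\tilde M,\ \ X_2\le\omega^{-2}\tilde M,\ \ X_3\le\omega^2\tilde M\}$$
satisfies $\mathbb P(\mathcal E\mid G^+)\ge\frac12$ on $\mathcal G$.

Given $G^+$ and the $V_i$, let $Y$ be the difference of $W$ over the $k=e(J)-1$ blocks $(\xi_f)_{f\in B_e}$, $e\ne e_0$. Let $\mathcal F$ be generated by everything except $(\xi_f)_{f\in A}$. Apply Lemma 3.2 conditionally on $G^+$ and the $V_i$, multiply by $\mathrm I[\mathcal G\cap\mathcal E]$, and take expectations. Since $W$ does not depend on the $V_i$, we obtain
$$\tfrac12\,\mathbb E\Bigl\{\mathrm I[\mathcal G]\,\bigl|\mathbb E[e^{i\theta W}\mid G^+]\bigr|^{2^k}\Bigr\}\le\mathbb E\Bigl\{\mathrm I[\mathcal G\cap\mathcal E]\,\bigl|\mathbb E[e^{i\theta Y}\mid\mathcal F]\bigr|\Bigr\}.\tag{4.10}$$
By Jensen's inequality and Step 2, it suffices to show that the right side is negligible.

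**Step 4: many active copies.** Let $ij$ be an edge of $H$. Call a pair $f$ joining $U_i$ to $U_j$ *usable* if $f\in G^+$ and, in addition,

- $\xi_f\ne\xi_f'$, if $ij$ is an edge of $H[J]$ other than $e_0$;
- $\xi_f=1$, if $ij$ is not an edge of $H[J]$.

Pairs are usable independently, each with probability $p$ or $2p$. Call an embedding of $H$ *active* if it sends each $i\in[h]$ into $V_i$ and each edge to a usable pair. The number $Z$ of active embeddings is $\mathcal F$-measurable, and $\mathbb EZ\ge cL\tilde M$.

Apply (3.2) to the random set consisting of the kept vertices and the usable pairs. Classifying pairs of embeddings by the set $S$ on which they agree gives
$$\frac{\Sigma}{(\mathbb EZ)^2}\le C\sum_{\emptyset\ne S\subseteq[h]}\frac1{\Psi_S\,\tilde\rho_{S\cap J}}.$$
If $S$ meets $J$, then $\Psi_S\ge\Psi_{S\cap J}$ by (4.7) and closedness, and (4.9) applies. If it does not, then $\Psi_S\ge\Lambda$. So each denominator is at least $\omega^{-8h}\Lambda\ge\omega$. Therefore $Z\ge cL\tilde M$ outside an event of probability at most $e^{-c\omega}$.

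**Step 5: discarding bad edges.** Condition on $\mathcal F$, and assume that $\mathcal G$, $\mathcal E$ and $Z\ge cL\tilde M$ all hold. For a partite embedding $\beta$ of $H[J]$ in $G^+$, put
$$y_\beta=\prod_{e\ne e_0}\bigl(\xi_{\beta(e)}-\xi'_{\beta(e)}\bigr).$$
Let $N_\beta$ count the non-stray copies of $H$ in $G^+$ that contain the image of $\beta$ and have $\xi_f=1$ on all their other edges. Then
$$Y=Y_0+\sum_\beta y_\beta N_\beta\,\xi_{\beta(e_0)}+R.$$
Here $Y_0$, $y_\beta$ and $N_\beta$ are $\mathcal F$-measurable. The remainder $R$ is a sum, over stray copies $\Gamma$, of the monomials $\prod_{f\in\Gamma\cap A}\xi_f$ with $\mathcal F$-measurable coefficients in $\{0,\pm1\}$.

The embeddings $\beta$ with fewer than $\omega^{-3}L$ active extensions contribute at most $\omega^{-3}LX_3\le\omega^{-1}L\tilde M$ to $Z$. No $\beta$ contributes more than $\omega L$. So at least $c\tilde M/\omega$ embeddings have $|y_\beta|=1$ and $N_\beta\ge\omega^{-3}L$. From these, discard

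- those with $N_\beta>\omega^4L$, of which there are at most $X_0/(\omega^4L)$;
- those agreeing on $e_0$ with another partite embedding, of which there are at most $X_2$;
- those remaining for which $\beta(e_0)$ lies in more than $\omega^{-4}L$ stray copies, of which there are at most $e_H\omega^4X_1/L$.

On $\mathcal E$, this removes at most $(2+e_H)\omega^{-2}\tilde M$ embeddings, so at least $\omega^{-2}\tilde M$ survive. By (4.8), the survivors satisfy
$$\sum_\beta\theta^2N_\beta^2\ge\omega^{-8}\theta^2L^2\tilde M\ge\omega,\qquad|\theta|N_\beta\le\pi.$$
When $J=[h]$, we have $N_\beta=1$, so the second bound holds for all $|\theta|\le\pi$.

Choose a set $\mathcal B$ of survivors with $\omega\le\sum_{\beta\in\mathcal B}\theta^2N_\beta^2\le2\omega$. Condition further on all $\xi_f$ except the distinct variables $\xi_{\beta(e_0)}$, $\beta\in\mathcal B$. Changing one such variable changes $R$ by at most $\omega^{-4}L\le N_\beta/\omega$. The Efron–Stein inequality therefore bounds the conditional variance of $\theta R$ by $2/\omega$.

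Apply Lemma 3.3 and (3.1), with $q=\frac12$ and with $\theta R$ centred. We obtain
$$\bigl|\mathbb E[e^{i\theta Y}\mid\mathcal F]\bigr|\le C_r\bigl(e^{-\omega/40}+\omega^{-r/2}\bigr)$$
for every $r$. Hence the right side of (4.10) is negligible. ∎
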